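# Strong monogamy of four qubit systems: a proof by polynomial covariants (and the case of more qubits)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the strong monogamy conjecture of Regula, Di Martino, Lee and Adesso. We prove their four qubit inequality: the one-tangle of a qubit is at least the sum of its two-tangles and of the powers 3/2 of its three-tangles. The proof uses the roots of two quartic covariants and a syzygy that ties them to the quadratic invariant. From five qubits on, the conjectured hierarchy fails for every choice of exponents. The homogeneous variant proposed by Regula, Osterloh and Adesso already fails for four qubits. For any number of qubits, we show that all the three-tangles can be added to the Osborne–Verstraete inequality, with an exponent that does not depend on the size of the system.

## I. Introduction

The entanglement of one qubit with several partners is limited by the inequality

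$$\tau_1\ \ge\ \tau_{12}+\dots+\tau_{1n},\tag{1}$$

found by Coffman, Kundu and Wootters [1] for $n=3$ and proved for all $n$ by Osborne and Verstraete [2]. For a pure state of three qubits, the difference of the two sides is the three-tangle $\tau_{123}$, which is four times the modulus of Cayley's hyperdeterminant. One therefore expects (1) to leave room for multipartite terms.

In 2014 Regula, Di Martino, Lee and Adesso [3] conjectured a hierarchy of such refinements, called *strong monogamy* inequalities. The first of them concerns four qubits:

$$\tau_1\ \ge\ \tau_{12}+\tau_{13}+\tau_{14}+\tau_{123}^{3/2}+\tau_{124}^{3/2}+\tau_{134}^{3/2}.\tag{2}$$

They checked it on the nine families of normal forms and on several million random states. The obstacle to a proof is that the three-tangle of a mixed state is a minimum for which no general formula is known.

Kim [4] verified the hierarchy on generalized W-states. Regula, Osterloh and Adesso [5] showed that the exponent in (2) cannot be replaced by 1. On numerical evidence they proposed a homogeneous variant, and they asked for an analytic proof in the four qubit case. Sharma and Sharma [6] gave a different four qubit relation, in which the three-tangles carry the weight 1/2. Most recently, Dong *et al.* [7] obtained inequalities in which the terms of a given order are weighted, or replaced by the largest one. These results leave (2) open.

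We proceed as follows. Section II collects what we need about convex roofs and covariants. In Section III we prove (2) for all states (Theorem 1) and refute the homogeneous variant (Theorem 2). Section IV deals with larger systems. There we extend (1) by the full sum over triples (Theorem 3), and we show that the hierarchy breaks down at the four-party terms (Theorem 4). Two elementary inequalities are proved in the Appendix.

### Notations

The qubits are numbered $1,\dots,n$, and $\rho_B$ is the reduced state of a set $B$ of qubits. The tangle between a qubit $q$ and the rest of a pure state is $4\det\rho_q$.

Let $\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. We equip $\mathbb C^2\otimes\mathbb C^2$ with the symmetric bilinear form $(\phi,\chi)=\phi^T(\epsilon\otimes\epsilon)\chi$. The three-tangle of $\phi=\phi_0\otimes|0\rangle+\phi_1\otimes|1\rangle$ is $4|\mathrm{Det}\,\phi|$, where

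$$\mathrm{Det}\,\phi=(\phi_0,\phi_0)(\phi_1,\phi_1)-(\phi_0,\phi_1)^2 .$$

It is symmetric in the three qubits [1].

As in [3], a tangle $\tau$ is extended to mixed states by

$$\tau(\rho)=\Big(\min\sum_r p_r\sqrt{\tau(\psi_r)}\Big)^2,\tag{3}$$

where the minimum runs over the decompositions $\rho=\sum_r p_r|\psi_r\rangle\langle\psi_r|$.

We write $\tau_{q|B}$ for the tangle between $q$ and $B$ in $\rho_{qB}$, and $\tau_{1jk}$ for the three-tangle of $\rho_{1jk}$. We also set

$$\tau_1=\tau_{1|2\dots n},\qquad \tau_{1j}=\tau_{1|j}=C_j^2,\qquad \Delta=\tau_1-\sum_{j}\tau_{1j},$$

so that $C_j\ge0$ is the concurrence of $\rho_{1j}$. The symbols $\|\cdot\|$ and $\|\cdot\|_1$ denote the Euclidean (Frobenius) norm and the trace norm.

## II. Toolbox: convex roofs and covariants

### A. Convex roofs

A function defined by (3) is lower semicontinuous, and its square root is convex. The tangles are homogeneous of degree four, so they make sense for unnormalized vectors. An invertible operator $g$ acting on qubit 1 multiplies $\tau_1$, $\tau_{1j}$ and $\tau_{1jk}$ by $|\det g|^2$. A rank one measurement on a purifying system gives unnormalized conditional vectors $\phi_r$, and then $\sqrt{\tau(\rho)}\le\sum_r\sqrt{\tau(\phi_r)}$.

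**Remark II.1.** Let $g_i$ be nonnegative convex functions of the state. If $\tau_1\ge\sum g_i^2$ holds for pure states, it holds for mixed states, because $(\sum g_i^2)^{1/2}$ is convex. In particular, the identity of [1] gives, for every state,

$$\tau_{1|jk}\ \ge\ \tau_{1j}+\tau_{1k}+\tau_{1jk}.\tag{4}$$

We use two facts about two qubit states.

1. *Wootters' formula* [8]. Let $\rho=\sum_{i=0}^3|\psi_i\rangle\langle\psi_i|$, and let $\lambda_1\ge\dots\ge\lambda_4$ be the singular values of the matrix $\big((\psi_i,\psi_k)\big)$. They depend only on $\rho$, and the concurrence is $\max(0,\lambda_1-\lambda_2-\lambda_3-\lambda_4)$.

2. *The Lorentz normal form* [9]. If $\rho$ is invertible, then $\rho=(A\otimes B)\sigma(A\otimes B)^\dagger$ with $A,B\in SL_2(\mathbb C)$ and $\sigma=\frac14\big(s_0I+\sum_{i=1}^3s_i\,\sigma_i\otimes\sigma_i\big)$. Here the $\sigma_i$ are the Pauli matrices. The eigenvalues of $\sigma$ are the $\lambda_i$, so that
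$$s:=\max_{i\ge1}|s_i|=\lambda_1+\lambda_2-\lambda_3-\lambda_4\ \le\ s_0 .$$

The next lemma is a form of the main computation of [2].

**Lemma 1.** *Consider a pure four qubit state with $\rho_{12}$ invertible, and let $s$ be the number attached to $\rho_{12}$. Then*
$$\Delta\ \ge\ \tau_{134}+s^2-C_2^2\ \ge\ \tau_{134}.$$

*Proof.* For a Hermitian operator $E$ on qubit 2, define $\xi\in\mathbb R^4$ by $B^\dagger EB=\xi_0I+\sum\xi_i\sigma_i$. Then
$$\det E=\xi_0^2-\sum_{i\ge1}\xi_i^2,\qquad Q(E):=4\det \mathrm{tr}_2\big(\rho_{12}(I\otimes E)\big)=s_0^2\xi_0^2-\sum_{i\ge1} s_i^2\xi_i^2 .$$
Choose $i\ge1$ with $|s_i|=s$. The function $Q-s^2\det$ does not depend on $\xi_i$.

The line through $E=I$ in the direction $\xi_i$ meets the boundary of the positive cone in two rank one operators $E_\pm$. Hence $I=pE_++(1-p)E_-$ with $0<p<1$, and $Q(E_\pm)=\tau_1-s^2$. The measurement $\{pE_+,(1-p)E_-\}$ shows that $\tau_{1|34}\le\tau_1-s^2$. We conclude by (4) and $s\ge C_2$. $\Box$

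### B. Covariants

Write a pure four qubit state as
$$\psi=\psi_0\otimes|00\rangle+\psi_1\otimes|01\rangle+\psi_2\otimes|10\rangle+\psi_3\otimes|11\rangle ,$$
and let $S$ be the symmetric matrix with entries $S_{ik}=(\psi_i,\psi_k)$. Its singular values are the $\lambda_i$ of $\rho_{12}$. The quadratic invariant of $\psi$ is
$$H=S_{03}-S_{12}=\tfrac12\,\psi^T\epsilon^{\otimes4}\psi .$$
We put $h=|H|^2$ and $a=\|S\|^2-h$. Since $h\le2|S_{03}|^2+2|S_{12}|^2$, we have

$$a\ \ge\ |S_{00}|^2+|S_{11}|^2+|S_{22}|^2+2|S_{01}|^2+2|S_{02}|^2 .\tag{5}$$

The same construction applies to each pair $(1,j)$. It gives the same $h$, and numbers $a_2=a$, $a_3$, $a_4$. The following identity is one of the known relations between the purities of a pure state (compare [10]).

**Lemma 2.** $\tau_1=h+a_2+a_3+a_4$.

*Proof.* Let $P_i$ be the projector onto the singlet of the two copies of qubit $i$ in $\psi\otimes\psi$. These projectors commute. Let $p_J$ be the probability that $P_i=1$ exactly for $i\in J$. It vanishes when $|J|$ is odd, because $\psi\otimes\psi$ is symmetric. Therefore
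$$\tau_1=4\langle P_1\rangle=4(p_{12}+p_{13}+p_{14}+p_{1234}).$$
Contracting with the singlet $\epsilon/\sqrt2$ gives $4\langle P_1P_j\rangle=a_j+h$ and $4p_{1234}=h$. Thus $4p_{1j}=a_j$. $\Box$

The minors $m_{ii',kk'}=S_{ik}S_{i'k'}-S_{ik'}S_{i'k}$ form the symmetric $6\times6$ matrix $\Lambda^2S$. Its singular values are the products $\lambda_i\lambda_k$ with $i<k$. This matrix collects covariants of degree four (see [11] for the full algebra). Among them are the two binary quartics obtained by contracting qubit 3, or qubit 4, with a vector and applying $\mathrm{Det}$. Their leading coefficients are $m_{01,01}$ and $m_{02,02}$.

**Lemma 3.** *We have the syzygies*
$$\begin{aligned}H\,m_{01,01}&=-S_{00}\,m_{01,13}+S_{01}(m_{01,03}+m_{01,12})-S_{11}\,m_{01,02},\\ H\,m_{02,02}&=-S_{00}\,m_{02,23}+S_{02}(m_{02,03}-m_{02,12})-S_{22}\,m_{01,02}.\end{aligned}$$

*Proof.* Take the determinant of $S$ with rows $(0,0,1)$ and columns $(0,1,3)$, and the one with rows $(1,0,1)$ and columns $(0,1,2)$. Both vanish. Expanding along the first rows and subtracting gives the first relation. Exchanging the indices 1 and 2 gives the second. $\Box$

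## III. The four qubit inequality

In this section $x_j$ denotes the three-tangle of the three qubits other than $j$:
$$x_2=\tau_{134},\qquad x_3=\tau_{124},\qquad x_4=\tau_{123}.$$
We first bound the two of them that involve a given pair $(1,j)$, and then combine the three pairs.

### A. Computing the bounds for one pair

We work with a pure state and the pair $(1,2)$, and write
$$C=C_2,\qquad T=\tfrac12\sqrt{x_3^2+x_4^2}.$$

A binary quartic has a root. After unitary changes of basis on qubits 3 and 4, we may therefore assume that
$$m_{23,23}=m_{13,13}=0 .$$
This changes neither the $\lambda_i$, nor $h$, nor $a$. If qubit 3 or qubit 4 is now measured in its basis, the outcome 1 carries no three-tangle. Hence

$$x_3\le4|m_{01,01}|,\qquad x_4\le4|m_{02,02}|,\qquad T\le2\delta,\tag{6}$$

where $\delta=\|(m_{01,01},m_{02,02})\|$. The use of these roots to bound the convex roof goes back to [12].

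**Lemma 4.** *Both $x_3$ and $x_4$ are at most $4(\lambda_1\lambda_2-\lambda_3\lambda_4)$. If $C>0$, both are at most $2(s^2-C^2)$.*

*Proof.* By Takagi's factorization, $S=U^T\mathrm{diag}(\lambda_i)\,U$ with $U$ unitary. For a pair $J$ of rows, let $\lambda_J=\prod_{i\in J}\lambda_i$, and let $u_J$ be the minor of $U$ on these rows and the first two columns. Then $\sum|u_J|^2=1$. By Jacobi's identity, the complementary minor is $\pm\det U\,\overline{u_J}$. The Cauchy–Binet formula gives
$$m_{01,01}=\sum_J\lambda_Ju_J^2,\qquad 0=m_{23,23}=(\det U)^2\sum_J\lambda_{J^c}\overline{u_J}^{\,2}.$$
Thus $m_{01,01}=\sum_J(\lambda_J-\lambda_{J^c})u_J^2$, which has modulus at most $\lambda_1\lambda_2-\lambda_3\lambda_4$. The same argument applies to $m_{02,02}$.

If $C>0$, then $s^2-C^2=4\lambda_2(\lambda_1-\lambda_3-\lambda_4)$. The second claim follows from
$$2\lambda_2(\lambda_1-\lambda_3-\lambda_4)-(\lambda_1\lambda_2-\lambda_3\lambda_4)=\lambda_2C+(\lambda_2-\lambda_3)(\lambda_2-\lambda_4)\ge0.\qquad\Box$$

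**Lemma 5.** *If $C>0$, then*
$$C+\sqrt h\le\sqrt{3a}\qquad\text{and}\qquad T\sqrt{1+2h/a}\ \le\ a+h-C^2 .$$

*Proof.* Let $e_1,e_2,e_3$ be the elementary symmetric functions of $\lambda_2,\lambda_3,\lambda_4$, so that $C=\lambda_1-e_1$. We have $2\sqrt h=|\mathrm{tr}(S\,\epsilon\otimes\epsilon)|\le\lambda_1+e_1$. Therefore
$$a\ \ge\ \lambda_1^2+\frac{e_1^2}3-\frac{(\lambda_1+e_1)^2}4=\frac{(\lambda_1+e_1+2C)^2}{12}\ \ge\ \frac{(\sqrt h+C)^2}3 .$$
This is the first inequality, and it shows that $a>0$.

Next, $\|S\|^2-C^2=2(\lambda_1e_1-e_2)\ge0$, and
$$\|\Lambda^2S\|^2=\lambda_1^2(e_1^2-2e_2)+e_2^2-2e_1e_3=(\lambda_1e_1-e_2)^2-2\lambda_1e_2C-2e_1e_3 .$$
It follows that

$$2\|\Lambda^2S\|\ \le\ a+h-C^2.\tag{7}$$

Now read Lemma 3 as one equation in $\mathbb C^2$. The triangle inequality gives
$$\begin{aligned}\sqrt h\,\delta\ \le\ &|S_{00}|\,\|(m_{01,13},m_{02,23})\|+\|(S_{11},S_{22})\|\,|m_{01,02}|\\&+\sqrt2\,|S_{01}|\,\|(m_{01,03},m_{01,12})\|+\sqrt2\,|S_{02}|\,\|(m_{02,03},m_{02,12})\| .\end{aligned}$$
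Let $\Sigma$ be the sum of the squared moduli of the seven minors on the right. By Cauchy–Schwarz and (5), $h\delta^2\le a\Sigma$. These minors occupy seven distinct positions above the diagonal of $\Lambda^2S$, so
$$\|\Lambda^2S\|^2\ \ge\ \delta^2+2\Sigma\ \ge\ \delta^2(1+2h/a).$$
Together with (6) and (7), this gives the second inequality. $\Box$

**Lemma 6.** *For every pure state,*
$$T\le a,\qquad T+C^2\le a+h,\qquad T+\tfrac79C^2\le a+\tfrac13h .$$

*Proof.* By the triangle inequality and (5),
$$\delta\le|S_{00}|\,\|(S_{11},S_{22})\|+|S_{01}|^2+|S_{02}|^2\le a/2 .$$
This proves the first inequality, and all three when $C=0$. If $C>0$, the second follows at once from Lemma 5. The third follows from Lemma 5 and Lemma A2, applied with $v=\sqrt{h/a}$ and $c=C/\sqrt a$. $\Box$

### B. Combining the three pairs

**Theorem 1.** *Every state of four qubits, pure or mixed, satisfies*
$$\tau_1\ \ge\ \tau_{12}+\tau_{13}+\tau_{14}+\tau_{123}^{3/2}+\tau_{124}^{3/2}+\tau_{134}^{3/2}.$$

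*Proof.* By Remark II.1 we may assume that the state is pure. The right side is lower semicontinuous, so we may also assume that the three $\rho_{1j}$ are invertible. Applying $(2\rho_1)^{-1/2}$ to qubit 1 gives a unit vector and multiplies all the tangles by $1/\tau_1\ge1$. The inequality for the new state implies it for the old one. We therefore assume $\tau_1=1$, and we must show that
$$F:=x_2^{3/2}+x_3^{3/2}+x_4^{3/2}\ \le\ \Delta=1-C_2^2-C_3^2-C_4^2 .$$
By Lemma 1, $x_j\le\Delta$ for all $j$. Let
$$N=\tfrac12\Big(\sqrt{x_2^2+x_3^2}+\sqrt{x_2^2+x_4^2}+\sqrt{x_3^2+x_4^2}\Big)$$
be the sum of the numbers $T$ of the three pairs. By Lemma A1, $F\le N^{3/2}$.

*Case 1: at most one $C_j$ is positive,* say $C_3=C_4=0$. Apply the second inequality of Lemma 6 to the pair $(1,2)$, and the first to the other two pairs. Lemma 2 gives $N\le\Delta$. Hence $F\le\Delta^{3/2}\le\Delta$.

*Case 2: $\Delta\ge0.34$.* Summing the third inequality of Lemma 6 over the three pairs gives $N+\frac79(1-\Delta)\le1$. Hence
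$$F\le\Big(\frac{2+7\Delta}9\Big)^{3/2}.$$
The right side is convex in $\Delta$. It equals $\Delta$ at $\Delta=1$. It is smaller than $\Delta$ at $\Delta=0.34$, because $(4.38/9)^3<0.1153<0.34^2$. So $F\le\Delta$.

*Case 3: $\Delta\le0.34$ and at least two $C_j$ are positive.* Relabel the qubits so that $C_2,C_3>0$ and $x_2\ge x_3$. Put $y=\max(x_3,x_4)$. Lemmas 1 and 4 give
$$x_3\le x_2\le\Delta-y/2 ,$$
and in particular $x_3\le2\Delta/3$. There are two possibilities.

- If $x_4\ge2\Delta/3$, then $F\le y^{3/2}+2(\Delta-y/2)^{3/2}$ with $2\Delta/3\le y\le\Delta$.
- If $x_4\le2\Delta/3$, then $F\le2y^{3/2}+(\Delta-y/2)^{3/2}$ with $0\le y\le2\Delta/3$.

Both bounds are convex in $y$. Their values at the endpoints are $\Delta^{3/2}$ times $1$, $3(2/3)^{3/2}$ or $1+1/\sqrt2$, and the last number is the largest. Since $0.34\,(1+1/\sqrt2)^2<1$, we get $F\le\Delta$. $\Box$

### C. The exponent revisited

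The terms of (2) do not all have the same degree. For this reason the authors of [5] considered, for $q\ge2$, the quantity
$$\tau^{[q]}_{1jk}=\Big(\min\sum_r p_r\,\tau_{1jk}(\psi_r)^{1/q}\Big)^q .$$
Their numerical tests suggested that $\Delta\ge\sum\tau^{[q]}_{1jk}$ as soon as $q\gtrsim2.42$, and they proposed $q=4$.

**Theorem 2.** *For every $q\ge2$ there is a pure four qubit state with*
$$\Delta<\tau^{[q]}_{123}+\tau^{[q]}_{124}+\tau^{[q]}_{134}.$$

*Proof.* Let $\omega=e^{2\pi i/3}$, and take $\alpha,\beta,\gamma>0$ with $\alpha^2+3\beta^2+3\gamma^2=1$. Consider
$$\psi=\alpha|0000\rangle+\beta\big(|1100\rangle+|1010\rangle+|1001\rangle\big)+\gamma\big(|0011\rangle+\omega|0101\rangle+\omega^2|0110\rangle\big).$$
A cyclic permutation of the qubits 2, 3, 4 only multiplies $\gamma$ by a phase, which does not affect the moduli below. It is therefore enough to treat one pair and one triple.

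The matrix $S$ consists of two blocks, on the indices $\{0,3\}$ and $\{1,2\}$:
$$\beta\begin{pmatrix}2\alpha&\gamma\\ \gamma&0\end{pmatrix},\qquad \beta\gamma\begin{pmatrix}-2\omega&1\\1&-2\omega^2\end{pmatrix}.$$
Its singular values are $\beta(\sqrt{\alpha^2+\gamma^2}\pm\alpha)$, $3\beta\gamma$ and $\beta\gamma$. For $\alpha\ge2\gamma$ we get $C_j=2\beta(\alpha-2\gamma)$. Since $\tau_1=12\beta^2(\alpha^2+3\gamma^2)$, we then have
$$\Delta=48\alpha\beta^2\gamma-12\beta^2\gamma^2 .$$

Let $\chi_0,\chi_1$ be the two slices of $\psi$ along qubit 3. They are orthogonal, and $p:=\|\chi_0\|^2=1-\beta^2-2\gamma^2$. Moreover
$$\mathrm{Det}(v_0\chi_0+v_1\chi_1)=(2\alpha\beta v_0^2-2\beta\gamma\omega^2v_1^2)(-2\beta\gamma\omega v_0^2)-4\beta^2\gamma^2v_0^2v_1^2=-4\alpha\beta^2\gamma\,\omega\,v_0^4 .$$
So the quartic has a single root, as in the examples of [5].

A unit vector $v_0\chi_0+v_1\chi_1$ has three-tangle $16\alpha\beta^2\gamma\,(t/p)^2$, where $t=p|v_0|^2\in[0,1]$. In every decomposition of $\rho_{124}$ the mean of $t$ is $p$. We have $t^{2/q}\ge t$, with equality on the spectral decomposition. Hence
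$$\tau^{[q]}_{1jk}=16\alpha\beta^2\gamma\,p^{\,q-2}.$$
Taking $\beta=\gamma=\eta\to0$ gives $\sum\tau^{[q]}_{1jk}-\Delta=12\eta^4+O(\eta^5)$, which is positive for small $\eta$. $\Box$

**Remark III.1.** For $q=2$ and $(\alpha^2,\beta^2,\gamma^2)=(\frac14,\frac16,\frac1{12})$, each of the three tangles equals $2/(3\sqrt3)$. So the exponent in Theorem 1 cannot be lowered below $\log3/\log(3\sqrt3/2)=1.150\ldots$

## IV. More than four qubits

### A. Adding the three-tangles

Regard the $\tau_{1jk}$ as weights on the edges of the complete graph on $\{2,\dots,n\}$. We bound the weight of a matching and the weight of a star. Both bounds come from the following estimate.

**Lemma 7.** *Let $q$ be a qubit and $B$ a set of other qubits. For an orthonormal basis of $q$, let $K=\langle0|\rho_{qB}|1\rangle$, an operator on $B$. Then $\tau_{q|B}\le4\|K\|_1^2$.*

*Proof.* Purify the state as $|0\rangle\phi_0+|1\rangle\phi_1$ with an environment $E$. Let $\theta_0,\theta_1$ be the reduced operators of $\phi_0,\phi_1$ on $E$. By Uhlmann's theorem, their fidelity $\|\sqrt{\theta_0}\sqrt{\theta_1}\|_1$ equals $\|K\|_1$. By the Fuchs–Caves theorem, it also equals the minimum of
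$$\sum_r\sqrt{\mathrm{tr}(M_r\theta_0)\,\mathrm{tr}(M_r\theta_1)}$$
over the measurements $\{M_r\}$ on $E$. Both statements are in [13, Section 3.2].

Refining a measurement does not increase this sum, so we may take the $M_r$ of rank one. The two traces are the diagonal entries of the unnormalized conditional state of $q$, and their product bounds its determinant. $\Box$

**Lemma 8.** *For every matching $\mathcal M$ of $\{2,\dots,n\}$ we have $\sum_{jk\in\mathcal M}\tau_{1jk}\le\Delta$. For any two distinct edges $jk$ and $j'k'$ we have $\tau_{1jk}^{3/2}+\tau_{1j'k'}^{3/2}\le\Delta$.*

*Proof.* We first check that $\tau_{1|B}+\tau_{1|B'}\le\tau_{1|B\cup B'}$ for disjoint sets $B,B'$. By Remark II.1 we may assume that the state of $\{1\}\cup B\cup B'$ is pure.

Define $K$ on $B$ using a basis that diagonalizes $\rho_1$. Choose a unitary $V$ with $\mathrm{tr}(VK)=\|K\|_1$, and measure $B$ in an orthonormal eigenbasis $\{|b\rangle\}$ of $V$. Then $\|K\|_1\le\sum_b|K_{bb}|$. The conditional state of qubit 1 has off-diagonal entry $K_{bb}$; call its diagonal entries $p_b,p'_b$. By Lemma 7 and the inequalities of Minkowski and Cauchy–Schwarz,
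$$\tau_{1|B}+\tau_{1|B'}\le4\Big(\sum_b|K_{bb}|\Big)^2+4\Big(\sum_b\sqrt{p_bp'_b-|K_{bb}|^2}\Big)^2\le4\Big(\sum_b\sqrt{p_bp'_b}\Big)^2\le4\det\rho_1 .$$

By induction, every partition of $\{2,\dots,n\}$ into blocks $B$ satisfies
$$\Delta\ \ge\ \sum_B\Big(\tau_{1|B}-\sum_{j\in B}\tau_{1j}\Big).$$
Take as blocks the edges of $\mathcal M$ and the remaining single qubits. Then (4) gives the first claim, and also the second for disjoint edges. For adjacent edges, take their union as a block and use Theorem 1. $\Box$

For stars we measure the partners one at a time, in the manner of the de Finetti arguments of [14].

**Lemma 9.** *For every $j$ we have $\sum_{k\ne 1,j}\tau_{1jk}\le8(1-\mathrm{tr}\,\rho_{1j}^2)\le6$.*

*Proof.* We argue by induction on $n$, for all mixed states. The case $n=2$ is trivial.

Pick a qubit $k\ne1,j$ and a basis that diagonalizes $\rho_k$. Let $K=\langle0|\rho_{1jk}|1\rangle$, a $4\times4$ matrix of trace zero. By (4), with $k$ in the role of qubit 1, and by Lemma 7,
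$$\tau_{1jk}\le\tau_{k|1j}\le4\|K\|_1^2\le16\|K\|^2 .$$
Choose the phase of $|1\rangle$ so that $\mathrm{Re}\,\mathrm{tr}K^2\ge0$, and measure $k$ in the basis $(|0\rangle\pm|1\rangle)/\sqrt2$. Each outcome has probability 1/2 and leaves the pair $(1,j)$ in the state $\rho_{1j}\pm(K+K^\dagger)$. The mean purity of the pair thus increases by $\|K+K^\dagger\|^2\ge2\|K\|^2$.

By convexity and the induction hypothesis, the other three-tangles have sum at most $8(1-\mathrm{tr}\,\rho_{1j}^2)-16\|K\|^2$. This proves the first inequality. The second holds because $\mathrm{tr}\,\rho_{1j}^2\ge1/4$. $\Box$

**Theorem 3.** *Every state of $n$ qubits satisfies*
$$\tau_1\ \ge\ \sum_j\tau_{1j}+\frac19\sum_{j<k}\tau_{1jk}^2\qquad\text{and}\qquad\tau_1\ \ge\ \sum_j\tau_{1j}+\sum_{j<k}\tau_{1jk}^7 .$$

*Proof.* Put $\tau_{1jj}=0$. By Lemma 9 there is a doubly stochastic matrix $D$ with off-diagonal entries $D_{jk}=\tau_{1jk}/6$. By Birkhoff's theorem, $D$ is a convex combination of permutation matrices.

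The edges $\{j,\pi(j)\}$ of a permutation $\pi$, counted with multiplicity, form disjoint cycles, so they split into three matchings. Lemma 8 gives $\sum_j\tau_{1j\pi(j)}\le3\Delta$. Averaging,
$$\frac13\sum_{j<k}\tau_{1jk}^2=\sum_{j,k}D_{jk}\tau_{1jk}\le3\Delta ,$$
which is the first inequality.

Let $t\ge t'$ be the two largest three-tangles, with $t'=0$ if $n=3$, and put $u=t'^{3/2}$. By Lemma 8 we have $t\le\Delta$ and $t^{3/2}+u\le1$, so $u\le1/2$. Therefore
$$\sum_{j<k}\tau_{1jk}^7\ \le\ t^7+9\Delta\,t'^5\ \le\ \Delta\big((1-u)^4+9u^{10/3}\big).$$
The last factor is convex in $u$. It equals 1 at $u=0$ and is less than $\frac1{16}+\frac9{10}$ at $u=\frac12$. So it is at most 1. $\Box$

### B. The four-tangles

The full conjecture of [3] is recursive. Fix exponents $\mu_2=1$ and $\mu_3,\mu_4,\dots\ge1$; the choice adopted there is $\mu_m=m/2$. The residual tangle of a pure state of $n$ qubits is

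$$\tau^{(n)}=\tau_1-\sum_{m=2}^{n-1}\ \sum_{B\subset\{2,\dots,n\},\ |B|=m-1}\big[\tau^{(m)}(\rho_{1B})\big]^{\mu_m},\tag{8}$$

and it is extended to mixed states by (3). The conjecture asserts that $\tau^{(n)}\ge0$. Theorem 1 proves it for $n=4$ and $\mu_3\ge3/2$.

**Theorem 4.** *There is a pure state of five qubits all of whose four qubit reduced states have $\tau^{(4)}=1$. Consequently the conjecture is false for every $n\ge5$ and every choice of exponents.*

*Proof.* Write $X,Y,Z$ for the Pauli matrices. Let $\Phi$ be the graph state of the pentagon, familiar from the five qubit code [15]. It is fixed by the operators $g_i=Z_{i-1}X_iZ_{i+1}$, with indices modulo 5. By cyclic symmetry it is enough to treat $\rho_{1234}$, with an arbitrary focus qubit.

Every unit vector $\phi$ in the range of $\rho_{1234}$ is fixed by the group $\Gamma$ generated by $g_2$, $g_3$ and $g_1g_4$. Up to sign, its nontrivial elements are
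$$ZXZI,\quad IZXZ,\quad XZZX,\quad ZYYZ,\quad YYIX,\quad XIYY,\quad YXXY .$$
Each of $X,Y,Z$ occurs in each position, and no word contains $I$ twice. We compute the tangles of $\phi$.

*One-tangles.* Each one qubit reduced state commutes with all Pauli matrices, so it equals $I/2$. Every one-tangle is 1.

*Two-tangles.* The restrictions of $\Gamma$ to two given qubits form a group of eight Pauli words, up to phase. Exactly one nontrivial Pauli word $P\otimes P'$ commutes with all of them. The reduced state therefore has the form $(I+t\,P\otimes P')/4$. It is diagonal in a product basis, so every two-tangle is 0.

*Three-tangles.* Fix a qubit $l$, and choose a unit vector $v$ on it with $\mathrm{Det}(\langle v|\phi\rangle)=0$. For each $P\in\{I,X,Y,Z\}$, some element of $\Gamma$ acts on $l$ as $P$. Hence $\langle Pv|\phi\rangle$ is the image of $\langle v|\phi\rangle$ under a local unitary, and it also has $\mathrm{Det}=0$. The four operators $\frac12P|v\rangle\langle v|P$ form a measurement on $l$. So the three-tangle of the other three qubits is 0.

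Thus $\tau^{(4)}(\phi)=1$ on the whole range, and $\tau^{(4)}(\rho_{1234})=1$. For the state $\Phi\otimes|0\rangle^{\otimes(n-5)}$, the terms with $m=4$ in (8) alone add up to at least 4, while $\tau_1=1$. $\Box$

**Remark IV.1.** Only the values of $\tau^{(4)}$ on the range of the reduced states were used. Replacing (3) by the convex roof of another power of the residual therefore leaves the counterexample intact.

## V. Conclusion

With the definitions and exponents of [3], the strong monogamy conjecture holds for four qubits and for no larger number. For four qubits, the convex roof of the three-tangle never has to be evaluated: one root of each quartic covariant, together with the syzygies of Lemma 3, is enough. For more qubits the four-party residuals violate the hierarchy, but the three-party terms still obey a monogamy law with constants independent of $n$.

The optimal exponents remain unknown. For four qubits the best exponent lies between $1.15$ and $3/2$. The best exponent valid for all $n$ lies between $1.15$ and $7$, and we do not know whether $3/2$ suffices.

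## Appendix A: Two elementary inequalities

**Lemma A1.** *For $x,y,z\ge0$, put $N=\frac12\big(\sqrt{x^2+y^2}+\sqrt{x^2+z^2}+\sqrt{y^2+z^2}\big)$. Then $x^{3/2}+y^{3/2}+z^{3/2}\le N^{3/2}$.*

*Proof.* We may assume $x=1\ge y,z$. The function $u\mapsto u^{4/3}$ is convex. So is $f(u)=\sqrt{1+u^{4/3}}$ on $[0,1]$, because
$$f''(u)=\tfrac29\,u^{-2/3}(1-u^{4/3})(1+u^{4/3})^{-3/2}.$$
Replacing $y^{3/2}$ and $z^{3/2}$ by their mean therefore preserves the left side and does not increase $N$. So let $y=z=t\in[0,1]$.

Put $r=\sqrt{1+t^2}\ge1+0.4t^2$. Then $N=r+t/\sqrt2$, and
$$N^3=r\Big(1+\frac52t^2\Big)+\frac3{\sqrt2}\,t+\frac7{2\sqrt2}\,t^3\ \ge\ 1+2t+2.9t^2+2.4t^3+t^4 .$$
Since $0.9t^2+t^4\ge1.8t^3$, this is at least $(1+2t)(1+2t^2)$. By Cauchy–Schwarz, the latter is at least $(1+2t^{3/2})^2$. $\Box$

**Lemma A2.** *Let $v,c\ge0$ with $v+c\le\sqrt3$, and put $w=\sqrt{1+2v^2}$. Then*
$$\frac{1+v^2-c^2}{w}+\frac79c^2\ \le\ 1+\frac{v^2}3 .$$

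*Proof.* Put $u=w-1\ge0$. After multiplying by $9w$ and substituting $v^2=(w^2-1)/2$, the claim becomes
$$c^2(7u-2)\le\tfrac32\,u(u^2+2).$$
This is clear for $u\le2/7$. Otherwise $w>9/7$ and $v>4/7$. The function $(\sqrt3-v)w$ is decreasing in $v$, since its derivative is $-(4v^2-2\sqrt3\,v+1)/w<0$. Hence
$$cw\le\tfrac97\big(\sqrt3-\tfrac47\big)<\tfrac32 .$$
It is thus enough to prove $3(7u-2)\le2u(u^2+2)(1+u)^2$, that is,
$$6-17u+8u^2+6u^3+4u^4+2u^5\ \ge\ 0 .$$
The tangent lines at $u=1/2$ give $u^3\ge(3u-1)/4$ and $u^4\ge(8u-3)/16$. The left side is therefore at least $8u^2-10.5u+3.75$, whose discriminant is negative. $\Box$
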